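\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Arnold diffusion for two independent harmonics:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delshams and Schaefer showed that coupling a pendulum and a rotor through any two independent harmonics makes the action of the rotor globally unstable. We give a short self-contained proof, which treats all pairs of harmonics at once and requires no analysis of resonances. The only computation locates one point on each unperturbed torus. The diffusing orbit then comes from Poincar\'e recurrence and the intermediate value theorem. No invariant manifold theory, normal forms, KAM theory or shadowing lemmas are used.
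\par\medskip
\noindent MSC2020 numbers: 37J40

\noindent\emph{Keywords}: Arnold diffusion, Melnikov potential, Poincar\'e recurrence, Shooting method
\end{abstract}

\section{Introduction}
\subsection{Main result}

This note concerns the \emph{a priori unstable} Hamiltonian
\begin{equation}\label{eq:H}
\begin{gathered}
H_\eps(p,q,I,\varphi,s)=\sigma\Big(\frac{p^2}{2}+\cos q-1\Big)+\frac{I^2}{2}+\eps\, g(\varphi,s)\cos q,\\
g(\varphi,s)=a_1\cos(k_1\varphi+l_1s)+a_2\cos(k_2\varphi+l_2s),
\end{gathered}
\end{equation}
where $\dot s=1$. The sign $\sigma=\pm1$ and the integers $k_1,k_2,l_1,l_2$ are arbitrary and are fixed throughout. Our aim is a simpler proof of the following theorem of Delshams and Schaefer \cite[Theorem~1]{DS18}.

\begin{theorem}\label{thm:main}
Let $a_1a_2\neq0$ and $\Delta:=k_1l_2-k_2l_1\neq0$. Given $I^*>0$, there is $\eps^*=\eps^*(I^*,a_1,a_2)>0$ such that, whenever $0<\eps<\eps^*$, some trajectory of \eqref{eq:H} satisfies
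\[
I(0)\le -I^*<I^*\le I(T)\qquad\text{for some }T>0.
\]
\end{theorem}

\begin{remark}
One may also require $s(0)=0$. Since $\dot I=O(\eps)$, it is enough to apply the theorem to $I^*+1$ and to start less than $2\pi$ earlier.
\end{remark}

The idea is as follows. While the pendulum waits near its saddle, the rotor follows a volume preserving \emph{inner} flow. By recurrence, we can make it wait until the rotor is back in almost the same state. We then adjust the waiting time so that the pendulum makes one turn and settles on the saddle again. If the state of the rotor lies in a suitable small ball, this turn raises $I$ by at least $c\eps$ and moves the state by $O(\eps)$. So it can be repeated about $1/\eps$ times, and $I$ gains an amount independent of $\eps$. This is enough to pass any given action, resonant or not. The next ball is reached along a torus with irrational frequency.

Section~\ref{sec:inner} sets up the inner flow. Section~\ref{sec:outer} finds the centres of the balls and describes the waiting period and the turn. Section~\ref{sec:diffusion} proves Theorem~\ref{thm:main}. Apart from basic calculus and differential equations, we use only the recurrence theorem of Poincar\'e and the density of the orbits of an irrational linear flow on $\mathbb T^2$.

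\subsection{Role of the assumptions}

The hypotheses $a_1a_2\ne0$ and $\Delta\neq0$, whose necessity is discussed in \cite[Section~1.2]{DS18}, enter only in Lemma~\ref{lem:point}. The rest of the proof is valid for any smooth function $g$ on $\mathbb T^2$ for which the conclusion of that lemma holds.

\subsection{About the method and related work}

The proof in \cite{DS18} follows the geometric method of \cite{DLS06,DH11}. It reduces the harmonics to a family indexed by $r=k_2/k_1\in[0,1]$, takes the case $r=0$ from \cite{DS17}, treats $r=1$ in detail and indicates the changes for $0<r<1$. It involves normal forms at the resonances, a classification of the crests and of their tangencies, a case study of the sign of the change in $I$, the transversality between inner and outer dynamics, and shadowing theorems. None of these steps is needed here. In exchange, we obtain no description of the scattering maps and no estimate of $\eps^*$ or $T$.

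The closest work in spirit is that of Gidea, de la Llave and Seara \cite{GLS20}. The idea of using recurrence to iterate a scattering map about $1/\eps$ times, ignoring the fine structure of the inner dynamics, is theirs. Chen and de la Llave \cite{CL22} use it to obtain a drift of order one for generic analytic perturbations, and Delshams and Zhang \cite{DZ24} obtain generic global diffusion by combining several scattering maps with the inner map. These works rest on the theory of normally hyperbolic invariant manifolds, on the properties of the scattering map \cite{DLS08}, and on a general shadowing lemma. We replace all of this by two direct lemmas on the equations of motion, Lemmas~\ref{lem:approach} and~\ref{lem:turn}. This is possible because $\{p=q=0\}$ is invariant for every $\eps$, and because we only need a change of sign of the splitting, not a transverse intersection. The other simplification is Lemma~\ref{lem:point}, which replaces the global study of the crests by two linear equations.

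Several further ingredients are adapted from elsewhere. Lemma~\ref{lem:approach} is a boundary value problem in the style of Shilnikov \cite{Shi67}, and Lemma~\ref{lem:turn} is a form of the Poincar\'e--Melnikov computation. Hastings and McLeod \cite{HM93} used shooting to construct chaotic motions of a forced pendulum. Following the orbits of an open set goes back to Arnold \cite{Arn64}, and related arguments on accessible sets appear in \cite{Moe02,GT17}. The cut-off in Section~\ref{sec:inner} is a standard device, see for instance \cite{CL22}.

\section{Inner dynamics}\label{sec:inner}

Write $x=(I,\varphi,s)\in M=\R\times\mathbb T^2$ and $e=(1,0,0)$, and let $I(x)$ be the first coordinate of $x$. We regard $q$ as a real variable, and compute Euclidean distances in $M$ by lifting the angles. Throughout, $\eps>0$ is small, and $C$ denotes constants that do not depend on $\eps$, on time or on the solutions considered.

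Fix $I^*$ and a smooth function $\chi(I)$ equal to $1$ for $|I|\le I^*$ and to $0$ for $|I|\ge I^*+1$. We work with the system
\begin{equation}\label{eq:sys}
\ddot q=\big(1+\sigma\eps g(x)\big)\sin q,\qquad
\dot x=X_\eps(x)+\eps(1-\cos q)\,g_\varphi(x)\,e,
\end{equation}
where $X_\eps=(-\eps\chi g_\varphi,\ I+\eps\chi' g,\ 1)$. Its solutions exist for all times. For $|I|\le I^*$ these are the equations of \eqref{eq:H}, with $p=\sigma\dot q$. Hence \emph{it suffices to find a solution of \eqref{eq:sys} with $I<-I^*$ at some time and $I>I^*$ at a later time}: such a solution contains a segment that goes from $I=-I^*$ to $I=I^*$ inside $\{|I|\le I^*\}$.

The \emph{inner flow} $\Phi_t$ is the flow of $X_\eps$, so that $q=0$, $x=\Phi_t(y)$ solves \eqref{eq:sys}. As $\eps\to0$ it converges in $C^1$, for bounded times, to
\[
\Phi^0_t(I,\varphi,s)=(I,\varphi+It,s+t).
\]
The field $X_\eps$ is divergence free, and its flow preserves $I$ on $\{|I|\ge I^*+1\}$. So every point lies in a compact invariant slab. By Poincar\'e's theorem, \emph{recurrent points are dense in $M$}. Here $y$ is recurrent if $\Phi_{t_n}(y)\to y$ for some $t_n\to+\infty$.

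We need one estimate. Let $(q_1,x_1)$ and $(q_2,x_2)$ solve \eqref{eq:sys}, and put $\xi=x_1-x_2$. Then
\[
\dot\xi=(0,\xi_I,0)+O\big(\eps|\xi|+\eps|\cos q_1-\cos q_2|\big).
\]
Since $|\xi_I\xi_\varphi|\le|\xi|^2/2$, we get $\big|\frac{d}{dt}|\xi|\big|\le\frac23|\xi|+C\eps|\cos q_1-\cos q_2|$ almost everywhere. By Gronwall's inequality, for all $t$ and $t'$,
\begin{equation}\label{eq:gron}
|\xi(t)|\le e^{\frac23|t-t'|}|\xi(t')|+C\eps\left|\int_{t'}^{t}e^{\frac23|t-r|}\,|\cos q_1(r)-\cos q_2(r)|\,dr\right|.
\end{equation}
In particular $\|D\Phi_t\|\le e^{2|t|/3}$. To remove the inner motion from a solution of \eqref{eq:sys}, we set $Y(t)=\Phi_{-t}(x(t))$. Then
\begin{equation}\label{eq:Y}
\dot Y=\eps(1-\cos q)\,g_\varphi(x)\,D\Phi_{-t}(x)\,e,\qquad
|\dot Y|\le C\eps(1-\cos q)\,e^{\frac23|t|}.
\end{equation}

\section{Outer dynamics}\label{sec:outer}

\subsection{The Melnikov potential}

Let $q_0(t)=4\arctan e^t$ be the separatrix of the pendulum, so that $1-\cos q_0=2/\cosh^2t$. Put $\psi_j=k_j\varphi+l_js$ and $\omega_j=k_jI+l_j$. The \emph{Melnikov potential} is
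\[
\cL(x)=\int_{\R}\big(1-\cos q_0(t)\big)\,g(\Phi^0_tx)\,dt=A_1\cos\psi_1+A_2\cos\psi_2,
\qquad A_j=\frac{2\pi\omega_ja_j}{\sinh(\pi\omega_j/2)},
\]
with $A_j=4a_j$ when $\omega_j=0$. The coefficients $A_j$ never vanish. A prime on $\cL$ denotes the derivative $I\partial_\varphi+\partial_s$ along $\Phi^0$.

\begin{lemma}\label{lem:point}
Every torus $\{I=a\}$ contains a point at which $\cL'=0$, $\cL''<0$ and $\cL_\varphi>0$.
\end{lemma}

\begin{proof}
Since $\Delta\ne0$, the angles $\psi_1,\psi_2$ can be prescribed freely. Take $\lambda$ small with $\lambda\Delta>0$, and choose the angles so that
\[
A_1\sin\psi_1=-\lambda\omega_2,\qquad A_2\sin\psi_2=\lambda\omega_1,\qquad A_1\cos\psi_1>0,\qquad A_2\cos\psi_2>0.
\]
Then $\cL'=-\sum\omega_jA_j\sin\psi_j=0$ and $\cL_\varphi=-\sum k_jA_j\sin\psi_j=\lambda(k_1\omega_2-k_2\omega_1)=\lambda\Delta>0$. In particular $(\omega_1,\omega_2)\ne(0,0)$, so $\cL''=-\sum\omega_j^2A_j\cos\psi_j<0$.
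\end{proof}

\subsection{Approaching the saddle}

Let $u$ be the distance from $q$ to a multiple of $2\pi$. While $u\le1$, equation \eqref{eq:sys} gives $\ddot u\ge\frac9{16}u$, because $\sin 1>\frac9{16}$. If moreover $\dot u\le0$, then $v=\frac34u-\dot u$ satisfies $\dot v\le-\frac34v$. Therefore, on any interval starting at $t_0$ on which $u\le1$ and $\dot u\le 0$,
\begin{equation}\label{eq:decay}
u(t)+|\dot u(t)|\le 2\big(u(t_0)+|\dot u(t_0)|\big)\,e^{-\frac34|t-t_0|}.
\end{equation}
The same holds with time reversed.

\begin{definition}
An \emph{approach of length} $T\in[1,\infty]$ is a solution of \eqref{eq:sys} such that $q(0)=-1$, $-1\le q\le0$ on $[0,T)$, and $q(T)=0$ if $T<\infty$. Its \emph{phase} is $\lim_{t\to T}Y(t)$.
\end{definition}

\begin{lemma}\label{lem:approach}
Every approach has a phase. For each $(y,T)\in M\times[1,\infty]$ there is exactly one approach $z_{y,T}$ with phase $y$ and length $T$. Its initial state depends continuously on $(y,T)\in M\times[1,\infty]$, and
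\begin{equation}\label{eq:est}
|q(t)|+|\dot q(t)|\le Ce^{-\frac34t},\qquad |x(t)-\Phi_t(y)|\le C\eps e^{-\frac32t}\qquad(0\le t<T).
\end{equation}
If $T<\infty$, then $\dot q>0$ on $[0,T]$.
\end{lemma}

\begin{proof}
\emph{Estimates.} On $[0,T)$ the function $u=-q$ is convex. It is nonnegative and vanishes at $T$, or else it is bounded on $[0,\infty)$. In both cases $\dot u\le0$. If $T<\infty$, then $\dot u\le\dot u(T)<0$, since $\dot u(T)=0$ would force $q\equiv0$. From $u(1)\ge0$ and $\ddot u\le2$ we get $|\dot u(0)|\le2$. So \eqref{eq:decay} gives the first estimate in \eqref{eq:est}. By \eqref{eq:Y}, $|\dot Y|\le C\eps e^{-5t/6}$, and the phase $y$ exists. Now apply \eqref{eq:gron} to $x(t)$ and the inner orbit $\Phi_t(Y(t'))$, which agree at time $t'$. Letting $t'\to T$ gives the second estimate.

\emph{Uniqueness.} Take two approaches with the same $y$ and $T$. Put $d=q_1-q_2$ and $m=\sup_{[0,T)}|d|$. By \eqref{eq:est}, $|\cos q_1-\cos q_2|\le Cme^{-3t/4}$. Let $t'\to T$ in \eqref{eq:gron}. The first term tends to zero, because $\xi(T)=0$ if $T<\infty$, and by \eqref{eq:est} if $T=\infty$. Since $\frac34>\frac23$, we obtain $|x_1-x_2|\le C\eps m$ on $[0,T)$. Suppose that $m>0$. As $d$ tends to zero at both ends of the interval, we may assume that it attains the maximum $m$ at an interior point. At that point
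\[
0\ge\ddot d=\big(1+\sigma\eps g(x_1)\big)(\sin q_1-\sin q_2)+\sigma\eps\big(g(x_1)-g(x_2)\big)\sin q_2
\ge(1-C\eps)\,m\cos1-C\eps^2m>0,
\]
a contradiction. Hence $m=0$ and $x_1=x_2$.

\emph{Existence for $T<\infty$.} Solve \eqref{eq:sys} backwards from $q(T)=0$, $\dot q(T)=\delta>0$, $x(T)=\Phi_T(y)$. By convexity, $q$ reaches $-1$ with nonzero speed after a time $\ell(\delta)\le1/\delta$. The function $\ell$ is continuous. It tends to $\infty$ as $\delta\to0$, because $\delta=0$ gives $q\equiv0$. So $\ell(\delta)=T$ for some $\delta$.

\emph{Existence for $T=\infty$, and continuity.} Consider approaches whose phases and lengths converge to $(y,T)$. By \eqref{eq:est} their initial states are bounded. Any limit of these states starts an approach of length $T$, and its phase is $y$. For $T<\infty$ this is clear. For $T=\infty$ the estimates \eqref{eq:est} pass to the limit and give $|Y(t)-y|\le C\eps e^{-5t/6}$. Thus $z_{y,\infty}$ exists, and continuity follows from uniqueness.
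\end{proof}

\subsection{One turn of the pendulum}

Let $P=\dot q^2/2+\cos q-1$ be the energy of the pendulum. Consider a solution with $q(\alpha)=0$ and $0<\dot q(\alpha)\le\eps$. After time $\alpha$, the function $q$ is increasing and convex until it reaches $\pi$, at a time $\tau$. Let $\beta\in(\tau,\infty]$ be the first later time at which $q=2\pi$ or $\dot q=0$.

\begin{lemma}\label{lem:turn}
Assume that $|\tau|\le1$ and that $y=Y(\alpha)$ lies in a fixed compact set. Then $P$ and $Y$ have limits at $\beta$, and, uniformly as $\eps\to0$,
\begin{gather}
P(\beta)=-\sigma\eps\,\cL'(\Phi^0_\tau y)+o(\eps),\label{eq:P}\\
Y(\beta)=y+O(\eps),\qquad I(Y(\beta))=I(y)+\eps\,\cL_\varphi(\Phi^0_\tau y)+o(\eps).\label{eq:jump}
\end{gather}
If $\beta=\infty$, then $q(t)\to2\pi$ and $P(\beta)=0$.
\end{lemma}

\begin{proof}
We have $P(\alpha)\le\eps^2/2$ and
\begin{equation}\label{eq:dP}
\dot P=\sigma\eps\,g(x)\,\frac{d}{dt}(1-\cos q).
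\end{equation}
Since $1-\cos q$ is monotone on $[\alpha,\tau]$, it follows that $P(\tau)=O(\eps)$, that is, $\dot q(\tau)=2+O(\eps)$. Also $\ddot q=\sin q+O(\eps)$. So $q(t)-q_0(t-\tau)\to0$ in $C^1$ on bounded intervals, and consequently $\alpha\to-\infty$ and $\beta\to+\infty$. As $q_0(-2)<1$, for small $\eps$ we have $q(-3)<1$ and $q(3)>2\pi-1$. Apply \eqref{eq:decay} backwards from $t=-3$ and forwards from $t=3$. This gives
\[
|\dot q|\le Ce^{-\frac34|t|},\qquad 1-\cos q\le Ce^{-\frac32|t|}\qquad(\alpha\le t<\beta),
\]
as well as the last assertion of the lemma.

By \eqref{eq:Y} and \eqref{eq:dP}, both $|\dot Y|$ and $|\dot P|$ are at most $C\eps e^{-3|t|/4}$ on $[\alpha,\beta)$. So the limits exist and $Y=y+O(\eps)$ there. To prove the uniform expansions, it is enough to consider sequences with $\eps\to0$ along which $y$ and $\tau$ converge. For each fixed $t$ we then have $x(t)=\Phi_t(Y(t))\to\Phi^0_t(y)$ and $D\Phi_{-t}(x(t))e\to(1,-t,0)$. By dominated convergence,
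\begin{align*}
\frac{P(\beta)}{\eps}&\longrightarrow\sigma\int_\R g(\Phi^0_ty)\,\frac{d}{dt}\big(1-\cos q_0(t-\tau)\big)\,dt=-\sigma\cL'(\Phi^0_\tau y),\\
\frac{I(Y(\beta))-I(y)}{\eps}&\longrightarrow\int_\R\big(1-\cos q_0(t-\tau)\big)\,g_\varphi(\Phi^0_ty)\,dt=\cL_\varphi(\Phi^0_\tau y),
\end{align*}
where the first integral is evaluated by parts.
\end{proof}

\section{Arnold diffusion}\label{sec:diffusion}

Call a solution of \eqref{eq:sys} \emph{admissible} if $I(t)<-I^*$ for some $t\in\R$. This is an open condition on the initial state. It is not affected by shifting time or by adding $2\pi$ to $q$. Define the $\Phi$-invariant set
\[
R_\eps=\{\Phi_t(y):\ t\in\R,\ z_{y,\infty}\text{ is admissible}\}.
\]
If $|I(y)|\ge I^*+1$, then $I$ is constant on the inner orbit of $y$, and by \eqref{eq:est} the action of $z_{y,\infty}$ tends to $I(y)$ as $t\to+\infty$. This has two consequences. First,
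\begin{equation}\label{eq:start}
\{I\le-I^*-1\}\subset R_\eps .
\end{equation}
Second, if $R_\eps$ contains a point with $I\ge I^*+1$, then some admissible solution has $I>I^*$ for all large times, which is what we want. The next proposition lets us move upwards inside $R_\eps$.

\begin{proposition}\label{prop:step}
For each $a\in\R$ there are an open ball $B\subset M$ centred on the torus $\{I=a\}$ and constants $0<c_1<c_2$ with the following property. For all small $\eps$ and every $y\in R_\eps\cap B$, there is $y^+\in R_\eps$ such that
\[
|y^+-y|\le c_2\eps,\qquad I(y^+)\ge I(y)+c_1\eps .
\]
\end{proposition}

\begin{proof}
Centre $B$ at the point given by Lemma~\ref{lem:point}. Taking first $\eta\in(0,1)$ and then the radius small, we find $c_1>0$ such that, for all $x\in B$,
\begin{equation}\label{eq:window}
\cL'(\Phi^0_{-\eta}x)>c_1,\qquad \cL'(\Phi^0_{\eta}x)<-c_1,\qquad
\cL_\varphi(\Phi^0_\tau x)>2c_1\quad\text{for }|\tau|\le\eta.
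\end{equation}
Fix a small $\eps$ and $y\in R_\eps\cap B$. Write $y=\Phi_{t_0}(y_0)$ with $z_{y_0,\infty}$ admissible.

\emph{Waiting.} By Lemma~\ref{lem:approach} there is $T_0$ such that, for all $w$ near $y_0$ and all finite $T\ge T_0$, the approach $z_{w,T}$ is admissible and has $0<\dot q(T)\le\eps$. Fix such a $w$ that is recurrent, and so close to $y_0$ that $\Phi_{t_0}(w)$ lies in $B$ and within $\eps^2$ of $y$. Then there are arbitrarily large $N$ for which
\[
\bar y:=\Phi_N(w)\in B,\qquad|\bar y-y|<\eps^2 .
\]
Let $\theta(T)>T$ be the first positive time at which $z_{w,T}$ reaches $q=\pi$. It is continuous in $T$, because $\dot q>0$ up to that time. Fix $N$ as above with $N>\theta(T_0)+1$. Then there is a compact interval $J\subset[T_0,\infty)$ on which $\tau=\theta(T)-N$ stays in $[-\eta,\eta]$, and at whose ends $\tau=-\eta$ and $\tau=\eta$.

For $T\in J$ consider the shifted solution $z_{w,T}(N+\cdot)$. At time $\alpha=T-N$ it has $q=0$ and $x=\Phi_T(w)=\Phi_\alpha(\bar y)$. So Lemma~\ref{lem:turn} applies to it, with $Y(\alpha)=\bar y$.

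\emph{Shooting.} For each $T\in J$ exactly one of the following occurs.
\begin{enumerate}
\item[(i)] The pendulum passes the saddle: $\beta<\infty$ and $q(\beta)=2\pi$. Then $\dot q(\beta)>0$, since $q$ is not constant, and $P(\beta)>0$.
\item[(ii)] It turns back: $\beta<\infty$, $\pi<q(\beta)<2\pi$ and $\dot q(\beta)=0$. Then $\ddot q(\beta)<0$ and $P(\beta)<0$.
\item[(iii)] It tends to the saddle: $\beta=\infty$ and $P(\beta)=0$.
\end{enumerate}
The zero of $q-2\pi$ in (i) and the zero of $\dot q$ in (ii) are simple, so each of these cases holds on a relatively open subset of $J$. By \eqref{eq:P} and \eqref{eq:window}, $P(\beta)$ has opposite signs at the two ends of $J$, so both subsets are nonempty. Since $J$ is connected, (iii) occurs for some $T\in J$.

For this $T$ put $y^+=Y(\infty)$, and let $t_1>\tau$ be the time at which $q=2\pi-1$. After shifting time by $t_1$ and subtracting $2\pi$ from $q$, our solution becomes an admissible approach of infinite length with phase $\Phi_{t_1}(y^+)$. Hence $y^+\in R_\eps$. The two inequalities follow from \eqref{eq:jump}, \eqref{eq:window} and $|\bar y-y|<\eps^2$.
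\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $\mathcal A$ be the set of all $b\in\R$ whose distance to $I(R_\eps)$ tends to zero as $\eps\to0$. We claim that $\mathcal A=\R$. Otherwise, by \eqref{eq:start}, the number
\[
a=\sup\{b:\ (-\infty,b]\subset\mathcal A\}
\]
is finite. Take $B$, $c_1$, $c_2$ from Proposition~\ref{prop:step} for this $a$. Let $2\rho$ be the radius of $B$, let $B'$ be the concentric open ball of radius $\rho$, and put $h=\rho c_1/c_2<\rho$. Choose an irrational $b\in(a-h,a)$.

The torus $\{I=b\}$ meets $B'$, and every orbit of $\Phi^0$ on it is dense. By compactness of the torus and continuous dependence, for small $\eps$ every point close enough to it is carried into $B'$ by $\Phi$, within a time bounded independently of $\eps$. During this time $I$ changes by $O(\eps)$. Since $b\in\mathcal A$ and $R_\eps$ is invariant, we obtain a point $y_0\in R_\eps\cap B'$ with $I(y_0)=b+o(1)$.

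Starting from $y_0$, apply Proposition~\ref{prop:step} $n=\lfloor\rho/(c_2\eps)\rfloor$ times. This is allowed because the total displacement is at most $\rho$, so all the points stay in $B$. Their actions increase, in steps of size at most $c_2\eps$, from $b+o(1)$ to at least $I(y_0)+nc_1\eps=b+h+o(1)$. Therefore $[b,b+h]\subset\mathcal A$. As $b<a<b+h$, this contradicts the definition of $a$ and proves the claim.

In particular $I^*+2\in\mathcal A$. So there is $\eps^*>0$ such that, for every $\eps\in(0,\eps^*)$, the set $R_\eps$ contains a point with $I\ge I^*+1$. As noted after \eqref{eq:start}, this gives a solution of \eqref{eq:sys} with $I<-I^*$ at some time and $I>I^*$ at a later time. By Section~\ref{sec:inner}, a segment of it is the required trajectory of \eqref{eq:H}.
\end{proof}

\end{document}
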